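\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Fitting a sparse network into Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many dimensions are needed to realize a network as a geometric graph, where two vertices are adjacent exactly when their locations are close. Frankl and Maehara proved in 1988 that $O(\Delta^2\log n)$ dimensions suffice for $n$ vertices of degree at most $\Delta$, whereas the known lower bounds are only linear in $\Delta$. We show that the worst case is a kissing problem. Up to absolute constants in the two parameters, it equals the least dimension containing $n$ unit vectors with pairwise inner products at most $1/\Delta$.

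It follows that the Frankl--Maehara bound is tight up to a factor $\log\Delta$ for all $\Delta\le n^{1/3}$. For $\Delta=n^{\Omega(1)}$ we find the exact order, which is successively $\Delta^2$, $\sqrt{n\Delta}$, $\Delta^{3/2}$ and $n$, with transitions at $\Delta=n^{1/3}$, $n^{1/2}$ and $n^{2/3}$. The same answer holds for graphs of bounded degeneracy, for contact graphs, and for embeddings that preserve nearest neighbors.
\end{abstract}

\section{Introduction}
A common way to explain the edges of a network is to give each vertex a location and to join the pairs that are close. Every graph can be explained like this in sufficiently high dimension. The smallest dimension that works is its \emph{sphericity} \cite{Mae84}. Since the networks met in practice are usually sparse, it is natural to ask how large the sphericity can be when all degrees are small.

More precisely, let $S(n,\Delta)$ be the largest sphericity of a graph with $n$ vertices and maximum degree at most $\Delta$. Frankl and Maehara \cite{FM88} proved that $S(n,\Delta)=O(\Delta^2\log n)$. To our knowledge this has not been improved (see \cite{AT25,BGH26} for recent accounts), and no lower bound growing faster than linearly in $\Delta$ has been published. So even the exponent of $\Delta$ was open.

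\paragraph{Our contribution.}
We show that this problem is equivalent to the spherical code problem for angles close to $90^\circ$. The starting point is the work of Bet, Bogerd, Castro and van der Hofstad \cite{BBCH} on detecting botnets. They recognize that a graph is not geometric in two ways. First, pairwise non-adjacent neighbors of a vertex, an \emph{isolated star}, cannot outnumber the kissing number. Second, edges that ignore the geometry act as \emph{shortcuts} and make the average distance too small.

Our lower bound uses the second effect to produce the first. We build a graph whose shortcuts pull a constant fraction of all vertices into a ball of radius $(1/\sqrt2+O(1/\Delta))r$, where $r$ is the connection radius. The center of this ball behaves like a vertex with an isolated star of size $n/8$, although no actual degree exceeds $\Delta$. Moreover, the angles in this star are at least $90^\circ-O(1/\Delta)$ instead of $60^\circ$.

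Our upper bound shows that this is essentially the only obstruction. We turn any spherical code with such angles into a realization of any graph of degree $\Delta$, in the same dimension. Combining the two bounds shows that the exponent of $\Delta$ is $2$, and gives the order of $S(n,\Delta)$ whenever $\Delta=n^{\Omega(1)}$. For smaller growing degrees a factor of at most $O(\log\Delta)$ remains in the explicit estimates. We do not remove it, and our equivalence shows that doing so amounts to solving a classical problem in coding theory.

\paragraph{Related work.}
Reiterman, R\"odl and \v{S}i\v{n}ajov\'a \cite{RRS89} gave an earlier upper bound in terms of the degree, as well as a volumetric lower bound. The graph $K_{\Delta,\Delta}$ has sphericity of order $\Delta$ \cite{Mae91}, and Bilu and Linial \cite{BL05} proved spectral lower bounds for dense graphs. Closest to our lower bound is the argument, presented by Altschuler and Tikhomirov \cite{AT25}, that combines the Poincar\'e inequality with a volume estimate. It shows that expanders need $\Omega(\log n)$ dimensions. These authors extend this to arbitrary norms for random regular graphs, and ask about the dependence on the degree in that model. We consider the worst case instead.

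A related question is how many dimensions are needed to preserve the $k$ nearest neighbors of each of $n$ points. Chatziafratis and Indyk \cite{CI23} proved a lower bound $\Omega(k)$. Avdiukhin, Chatziafratis, Fischer and Yaroslavtsev \cite{ACFY24} showed that $O(k)$ dimensions preserve the order among these neighbors, and that $\mathrm{poly}(k,\log n)$ dimensions also keep them nearest. We determine the latter dimension in the same way as $S(n,k)$. Like \cite{ACFY24}, we place the vertices in a degeneracy order and solve a linear system at each step. Our choices are guided by a pessimistic estimator in the sense of Raghavan \cite{Rag88}.

\section{Model formulation and results}
Let $G=(V,E)$ be a simple graph with $|V|=n$. A \emph{realization} of $G$ in $\R^d$ consists of points $(x_v)_{v\in V}$ and a radius $r>0$ such that distinct vertices $u,v$ are adjacent if and only if $\|x_u-x_v\|\le r$. The sphericity is the least $d$ for which a realization exists. If in addition all edges must have length exactly $r$, then the least $d$ is the \emph{contact dimension} \cite{FM88b}.

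We also use a weaker notion, in which every vertex has its own radius. The points form a \emph{local realization} if, for every $v$, each neighbor of $v$ is strictly closer to $x_v$ than each non-neighbor $u\ne v$.

For $0<\eps<1$, an \emph{$\eps$-code} is a set of unit vectors whose pairwise inner products are at most $\eps$. Let $\kappa_d(\eps)$ be the largest size of an $\eps$-code in $\R^d$, so that $\kappa_d(1/2)$ is the kissing number. Our results are stated in terms of
\[
D(N,\eps)=\min\{d:\kappa_d(\eps)\ge N\}.
\]

\paragraph{General assumptions and notation.}
Logarithms are natural, and $c,C$ are positive absolute constants whose values may change. We write $x_+=\max\{x,0\}$ and $x_-=\max\{-x,0\}$, and apply this entrywise to vectors and matrices. Inequalities between vectors are also entrywise. A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbors. Every graph of maximum degree $k$ has this property.

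\subsection{Ruling out a realization}
Consider two independent sets of size $s$ that are completely joined to each other. In a realization with $r=1$, each set has mean squared distance at least $(1-1/s)/2$ from its centroid. This uses up nearly all of the length available to the edges, so the two centroids are at squared distance at most $1/s$. We connect many such sets along an expander, so that all centroids are typically close together.

We use the following theorem of Marcus, Spielman and Srivastava \cite{MSS18}. For every $t\ge1$ there is a $3$-regular bipartite multigraph $H_t$, with $t$ vertices on each side, whose adjacency eigenvalues lie in $[-2\sqrt2,2\sqrt2]$, apart from one copy each of $3$ and $-3$.

\begin{definition}\label{def:graph}
For $6\le\Delta<n$, let $s=\lfloor\Delta/3\rfloor$ and $t=\lfloor n/(2s)\rfloor$. Replace each vertex of $H_t$ by an independent set of size $s$, called a \emph{group}. Join two groups completely when the corresponding vertices are adjacent, and add $n-2st$ isolated vertices. The result is the \emph{shortcut graph} $G_{n,\Delta}$.
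\end{definition}

This graph is bipartite and has maximum degree at most $\Delta$. The next theorem, proved in Section~\ref{sec:lower}, shows that it cannot be realized without creating a large code.

\begin{theorem}\label{thm:lower}
Let $2000\le\Delta<n$. If $G_{n,\Delta}$ has a local realization in $\R^d$, then $\kappa_d(1200/\Delta)\ge n/8$.
\end{theorem}

\subsection{Constructing a realization}
For the converse we give each vertex a codeword and tilt it slightly towards its earlier neighbors. The difficulty is that a code bounds inner products only from above. Good codes can have many inner products as low as $-\sqrt\eps$, and the tilts must compensate for these without creating new edges. We prove in Section~\ref{sec:upper} that this can always be done, and that the edge lengths can even be prescribed.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C_0$ with the following property. Let $G$ be a $k$-degenerate graph on $n$ vertices, where $k\ge1$. Put $\eps=10^{-7}/k$ and suppose that $\kappa_d(\eps)\ge C_0n$. Then, for any numbers $\tau_{uv}\in[4\eps,8\eps]$ indexed by the edges, there are unit vectors $x_v\in\R^d$ such that, for distinct $u$ and $v$,
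\[
\ip{x_u}{x_v}=\tau_{uv}\quad\text{if } uv\in E,
\qquad
\ip{x_u}{x_v}\le3\eps\quad\text{if } uv\notin E .
\]
\end{theorem}

\subsection{Determining the dimension}
Theorem~\ref{thm:lower} applies to a very weak kind of realization, and Theorem~\ref{thm:upper} produces a very strong one. Together they therefore answer several questions at once. Let $K(n,k)$ be the least $d$ such that every $n$-point metric space with distinct pairwise distances can be mapped into $\R^d$ so that each point keeps its $k$ nearest neighbors, in the same order and without ties. The following is our main result.

\begin{theorem}\label{thm:main}
Let $2000\le\Delta<n$. Then
\[
D\bigl(n/8,\;1200/\Delta\bigr)\;\le\; S(n,\Delta)\;\le\; D\bigl(C_0n,\;10^{-8}/\Delta\bigr).
\]
The same bounds hold for $K(n,\Delta)$, and for the largest sphericity and the largest contact dimension of a $\Delta$-degenerate graph on $n$ vertices.
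\end{theorem}

To make this explicit we need estimates for codes. Define
\[
g(N,\eps)=\min\Bigl\{N,\ \eps^{-2},\ \max\bigl\{\eps^{-3/2},\sqrt{N/\eps}\bigr\}\Bigr\}.
\]

\begin{lemma}\label{lem:codes}
Let $N\ge2$, $0<\eps\le1/10$ and $L=\max\{1,\log N/\log(1/\eps)\}$. Then $D(N,\eps)\ge\frac15\min\{N,\eps^{-3/2}\}$, and
\[
c\,g(N,\eps)\,L\;\le\; D(N,\eps)\;\le\; C\,g(N,\eps)\min\{L^2,\log N\}.
\]
\end{lemma}

We claim no novelty for this lemma. The lower bounds are versions of bounds of Balla \cite{Bal23}, Levenshtein \cite{Lev98} and Alon \cite{Alo09}. The upper bounds come from random codes, from Weil's estimate \cite{Wei48}, and from a variant of the codes of Kasami and Sidelnikov \cite{Kas66,Sid71}. Section~\ref{sec:codes} contains a short proof covering all ranges.

\begin{theorem}\label{thm:explicit}
Let $12000\le\Delta<n$, and put
\[
h(n,\Delta)=
\begin{cases}
\Delta^2 & \text{if } \Delta\le n^{1/3},\\
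\sqrt{n\Delta} & \text{if } n^{1/3}\le\Delta\le n^{1/2},\\
\Delta^{3/2} & \text{if } n^{1/2}\le\Delta\le n^{2/3},\\
n & \text{if } n^{2/3}\le\Delta .
\end{cases}
\]
Then
\[
c\,h(n,\Delta)\,\frac{\log n}{\log\Delta}\;\le\; S(n,\Delta)\;\le\; C\,h(n,\Delta)\min\Bigl\{\log n,\ \Bigl(\frac{\log n}{\log\Delta}\Bigr)^2\Bigr\}.
\]
In particular, $S(n,\Delta)=\Theta(h(n,\Delta))$ if $\Delta\ge n^{a}$ for a fixed $a>0$. The same holds for the other quantities in Theorem~\ref{thm:main}.
\end{theorem}

Thus the Frankl--Maehara bound is within a factor $O(\log\Delta)$ of the truth for $\Delta\le n^{1/3}$. It is not tight once $\log\Delta\gg\sqrt{\log n}$, and the sphericity can be linear in $n$ only when $\Delta=\Omega(n^{2/3})$. For the omitted degrees $3\le\Delta<12000$, it was already known that $S(n,\Delta)=\Theta(\log n)$ \cite{AT25,FM88}. Theorems~\ref{thm:main} and~\ref{thm:explicit} are proved in Section~\ref{sec:main}.

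\section{Discussion}
We describe two questions that our results leave open.

\paragraph{The remaining logarithm.}
For fixed small $\eps$ and large $d$, it is known that $c\,\eps^2d\le\log\kappa_d(\eps)\le C\eps^2\log(1/\eps)\,d$ \cite{KL78}. Finding the correct order in $\eps$ is a long-standing problem. This gap is exactly the one between $\Delta^2\log n/\log\Delta$ and $\Delta^2\log n$ in Theorem~\ref{thm:explicit}. By Theorem~\ref{thm:main}, an improvement in the order of either bound for one of these problems gives an improvement for the other.

\paragraph{Graphs with few edges.}
Choosing $\Delta$ of order $n^{2/3}$ gives graphs with at most $m$ edges and sphericity $\Omega(m^{3/5})$, while $K_{\Delta,\Delta}$ gives only order $\sqrt m$. We expect $3/5$ to be the right exponent, but do not prove this here. It would require a version of Theorem~\ref{thm:upper} that uses different codes for vertices of different degrees.

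\section{Proofs}
We start with an inequality that is needed twice. Let $z,z'$ be independent uniform elements of an $\eps$-code of size $N$, and let $X=\ip z{z'}$. For odd $j$ we have $\E X^j=\|\E z^{\otimes j}\|^2\ge0$. Since $X\le\eps$ unless $z=z'$, this gives
\begin{equation}\label{eq:moment}
\E (X_-)^j\le\E (X_+)^j\le\eps^j+1/N\qquad\text{for odd } j.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}: Shortcuts create a large star}\label{sec:lower}
Discard the added isolated vertices, which leaves $2st\ge n/2$ vertices. Fix a local realization, and let $\rho_v$ be the largest squared distance from $x_v$ to a neighbor. For distinct $u,v$ we have
\begin{equation}\label{eq:radii}
\begin{aligned}
\|x_u-x_v\|^2&\le\min\{\rho_u,\rho_v\}&&\text{if } uv\in E,\\
\|x_u-x_v\|^2&>\max\{\rho_u,\rho_v\}&&\text{if } uv\notin E.
\end{aligned}
\end{equation}
Each vertex has two non-adjacent neighbors, which have different locations, so $\rho_v>0$. For a non-empty independent set $J$ and any point $y$, the second line of \eqref{eq:radii} yields
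\begin{equation}\label{eq:spread}
\sum_{v\in J}\|x_v-y\|^2\ge\frac1{|J|}\sum_{\{u,v\}\subseteq J}\|x_u-x_v\|^2\ge\frac12\Bigl(1-\frac1{|J|}\Bigr)\sum_{v\in J}\rho_v .
\end{equation}

\paragraph{Step 1: The average distance is small.}
Choose a vertex $u$ uniformly. Follow a uniformly chosen edge of $H_t$ out of its group, and choose $w$ uniformly in the group that is reached. The transition matrix from $u$ to $w$ is symmetric. Its eigenvalues are those of $H_t$ divided by $3$, together with zeros. On vectors orthogonal to the constants they are therefore at most $2\sqrt2/3<17/18$. Hence, for every real or vector-valued function $f$,
\begin{equation}\label{eq:poincare}
\E\|f(u)-\E f(u)\|^2\le9\,\E\|f(u)-f(w)\|^2 .
\end{equation}
For real $f$, apply this to the indicator of $\{f>a\}$ and integrate over $a$. With $u'$ an independent copy of $u$, we get
\begin{equation}\label{eq:poincare1}
\E|f(u)-\E f(u)|\le\E|f(u)-f(u')|\le18\,\E|f(u)-f(w)| .
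\end{equation}

Translate and scale the points so that $\E x_u=0$ and $\E\rho_u=1$. Let $m_v$ be the centroid of the group of $v$, and put $\sigma^2=\E\|x_u-m_u\|^2$. Applying \eqref{eq:spread} to each group gives $2\sigma^2\ge1-1/s$. Given their groups, $u$ and $w$ are independent and uniform. Hence, by \eqref{eq:radii},
\[
2\sigma^2+\E\|m_u-m_w\|^2=\E\|x_u-x_w\|^2\le\E\min\{\rho_u,\rho_w\}=1-\tfrac12\E|\rho_u-\rho_w| .
\]
We rewrite this as
\[
\bigl(2\sigma^2-1+1/s\bigr)+\E\|m_u-m_w\|^2+\tfrac12\E|\rho_u-\rho_w|\le1/s,
\]
where all three terms are non-negative. Using \eqref{eq:poincare} for the centroids and \eqref{eq:poincare1} for the numbers $\rho_v$, we obtain
\begin{equation}\label{eq:avg}
\E\|x_u\|^2=\sigma^2+\E\|m_u\|^2\le\frac12+\frac9s,
\qquad
\E|\rho_u-1|\le\frac{36}s .
\end{equation}

\paragraph{Step 2: Many vertices lie in a small ball.}
Let $\xi_v=\|x_v\|^2-\rho_v/2$, so that $\E\xi_u\le9/s$. For a group $U$, let $J=\{v\in U:\xi_v<0\}$. If $J$ is not empty, then \eqref{eq:spread} with $y=0$ gives
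\[
\sum_{v\in U}(\xi_v)_-\le\frac1{2|J|}\sum_{v\in J}\rho_v\le\frac12\Bigl(1+\sum_{v\in U}|\rho_v-1|\Bigr).
\]
The outer inequality is trivial if $J$ is empty. Summing over the groups and using \eqref{eq:avg}, we find $\E(\xi_u)_-\le19/s$, and thus $\E(\xi_u)_+\le28/s$. Therefore
\[
\E\bigl[(\xi_u)_++|\rho_u-1|\bigr]\le64/s .
\]
Put $\eta=128/s$, and note that $\eta\le1/4$. By Markov's inequality, at least half of the vertices satisfy $(\xi_v)_++|\rho_v-1|\le\eta$. At least $n/8$ of these are on the same side of the bipartition. They form an independent set $I$ such that, for distinct $u,v\in I$,
\[
\|x_v\|^2\le R^2:=\tfrac12+\eta,
\qquad
\|x_u-x_v\|^2>\ell^2:=1-\eta .
\]

\paragraph{Step 3: The kissing argument.}
Since $R\le\ell$, no vertex of $I$ is located at the origin. If two of them have norms $a$ and $b$, then the cosine of the angle between them is at most $(a^2+b^2-\ell^2)/(2ab)$. This expression is increasing in each of $a,b\in(0,R]$, again because $R\le\ell$. The cosine is therefore at most
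\[
1-\frac{\ell^2}{2R^2}=\frac{3\eta}{1+2\eta}\le\frac{384}s\le\frac{1200}\Delta .
\]
So the vectors $x_v/\|x_v\|$ with $v\in I$ form the required code. \qed

\subsection{Proof of Theorem~\ref{thm:upper}: Every large code gives a realization}\label{sec:upper}
We first thin out the code so that very negative inner products become rare. Then we place the vertices one by one.

\begin{lemma}\label{lem:thin}
There are absolute constants $c_0>0$ and $N_0$ such that the following holds. Let $N\ge N_0$ be an integer, let $\eps\le10^{-7}$ and $\lambda=320\log N$, and suppose that $\kappa_d(\eps)\ge N$. Then there is an $\eps$-code $Z\subset\R^d$ with $c_0N\le|Z|\le N$ such that
\begin{equation}\label{eq:thin}
\frac1{|Z|}\sum_{z\in Z}e^{\lambda\ip zy_-}\le e^{17\lambda\eps}\qquad\text{for all } y\in Z .
\end{equation}
\end{lemma}

\begin{proof}
If $N\le\eps^{-3/2}$, then $d\ge N/5$ by Lemma~\ref{lem:codes}, and we take $\lceil N/5\rceil$ orthonormal vectors. So assume that $\eps>N^{-2/3}$, and fix an $\eps$-code of size $N$.

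Let $y$ be a codeword, and let $a>0$ satisfy $a^2\ge2\eps$. If $m$ codewords have inner product at most $-a$ with $y$, then the squared norm of their sum is at least $m^2a^2$ and at most $m+m^2\eps$. Hence
\begin{equation}\label{eq:count}
\#\{z:\ip zy\le-a\}\le2/a^2 .
\end{equation}
Apply this with $a=\delta:=1/2000$, and put $c_0=\frac12(1+2/\delta^2)^{-1}$. A greedy choice gives a subcode $Z_1$ of size $N_1\ge2c_0N$ in which all inner products exceed $-\delta$. Note that $e^{\lambda\delta}\le N^{1/6}$, and that $\eps N_1\ge1$ if $N_0$ is large.

If $2\eps\lambda^2\le1$, let $j=1$. Otherwise, let $j$ be the largest odd integer with $\eps^jN_1\ge1$. By \eqref{eq:moment}, the average of $(\ip zy_-)^j$ over $z,y\in Z_1$ is at most $2\eps^j$. Let $Z$ consist of those $y\in Z_1$ for which the average over $z\in Z_1$ is at most $4\eps^j$. Then $|Z|\ge N_1/2\ge c_0N$. Fix $y\in Z$, let $z$ be uniform in $Z$, and put $Y=\ip zy_-$. We have
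\[
0\le Y\le\delta,\qquad \E Y^j\le8\eps^j .
\]

\emph{Case $2\eps\lambda^2\le1$.} When $Y\le1/\lambda$ we have $e^{\lambda Y}\le1+2\lambda Y$. By \eqref{eq:count}, at most $2\lambda^2$ codewords give $Y>1/\lambda$. Since $N^{-2/3}<\eps$, we get for large $N$ that
\[
\E e^{\lambda Y}\le1+16\lambda\eps+\frac{2\lambda^2N^{1/6}}{c_0N}\le1+17\lambda\eps .
\]

\emph{Case $2\eps\lambda^2>1$.} The convex function $x\mapsto\lambda x-j\log(x/\eps)$ attains its maximum over $[2\eps,\delta]$ at an endpoint. Treating $Y\le2\eps$ separately, we obtain
\[
\E e^{\lambda Y}\le e^{2\lambda\eps}+8\max\bigl\{e^{2\lambda\eps}2^{-j},\ N^{1/6}(\eps/\delta)^j\bigr\}.
\]
The choice of $j$ gives $\eps^{j+2}N_1<1$. Together with $1/\eps<2\lambda^2$ and $\eps\le\delta^2$, this implies
\[
j+2>\frac{\log N_1}{\log(2\lambda^2)},
\qquad
(\eps/\delta)^j\le\eps^{j/2}\le2\lambda^2N_1^{-1/2}.
\]
So both $2^{-j}$ and $N^{1/6}(\eps/\delta)^j$ are $o(1/\lambda)$ as $N\to\infty$, uniformly in $\eps$. On the other hand, $\lambda\eps>1/(2\lambda)$. For large $N$ it follows that $\E e^{\lambda Y}\le e^{2\lambda\eps}(1+\lambda\eps)\le e^{3\lambda\eps}$.
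\end{proof}

Let $C_0$ be an integer with $C_0\ge\max\{N_0,2/c_0\}$. Apply Lemma~\ref{lem:thin} with $N=C_0n$, so that $|Z|\ge2n$. Order the vertices so that the set $P(v)$ of earlier neighbors of each vertex $v$ has size at most $k$. We place the vertices in this order, using one new codeword for each, and maintain three properties.
\begin{enumerate}
\item[(a)] Each placed $x_u$ is a unit vector. It is a combination of used codewords with non-negative coefficients whose sum is at most $2$.
\item[(b)] The conclusion of the theorem holds for all pairs of placed vertices.
\item[(c)] We have $\Phi\le N^2$, where
\[
\Phi=\sum_{y\in Z}\ \sum_{u\in V}\ \prod_{\substack{w\in P(u)\\ w\text{ placed}}}\exp\Bigl(\frac\lambda2\bigl(\ip{x_w}y_--70\eps\bigr)\Bigr).
\]
\end{enumerate}
These hold initially, when $\Phi=n|Z|$. Let $v$ be the next vertex, and write $P=P(v)$ and $\theta=1/40$. Every term of $\Phi$ is at most $N^2$, so
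\begin{equation}\label{eq:neg}
\sum_{w\in P}\ip{x_w}y_-\le70k\eps+\frac{4\log N}\lambda\le\theta\qquad\text{for all } y\in Z .
\end{equation}
We show that every unused codeword gives a location for $v$ satisfying (a) and (b), and that one of them also preserves (c). If $P$ is empty, all sums over $P$ below are zero.

\paragraph{Step 1: Defining the location.}
Write the Gram matrix of $(x_w)_{w\in P}$ as $\Gamma=I+F$, where $F$ has zero diagonal. By (b), the entries of $F_+$ are at most $8\eps$, so its row sums are at most $\theta$. By (a), \eqref{eq:neg} and the subadditivity of the negative part, the row sums of $F_-$ are at most $2\theta$. As $F$ is symmetric, its operator norms on $\ell_1$ and $\ell_2$ are at most $3\theta$. So $\Gamma$ is positive definite, and $\Gamma^{-1}$ has both norms at most $1.1$.

Let $z$ be an unused codeword. By (a), we have $\ip z{x_u}\le2\eps$ for every placed $u$. Put $b=(\ip z{x_w})_{w\in P}$ and $\tau=(\tau_{vw})_{w\in P}$. Then $\|\tau\|_1\le\theta$, and \eqref{eq:neg} gives $\|b\|_1\le\theta+2k\eps\le2\theta$. Define
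\[
\alpha=\Bigl(\frac{1-\tau^{\top}\Gamma^{-1}\tau}{1-b^{\top}\Gamma^{-1}b}\Bigr)^{1/2},
\qquad
\beta=\Gamma^{-1}(\tau-\alpha b),
\qquad
x_v=\alpha z+\sum_{w\in P}\beta_wx_w .
\]
Both quadratic forms lie in $[0,4.4\,\theta^2]$. Hence $0<\alpha\le1.1$, and $\|\beta\|_1\le1.1(\theta+2.2\theta)\le0.1$. By construction, $\ip{x_v}{x_w}=\tau_{vw}$ for $w\in P$, and
\[
\|x_v\|^2=\alpha^2\bigl(1-b^{\top}\Gamma^{-1}b\bigr)+\tau^{\top}\Gamma^{-1}\tau=1 .
\]

\paragraph{Step 2: No new edges appear.}
We claim that $\beta\ge0$. From $\beta=\tau-\alpha b-F\beta$ we get, for each $w\in P$,
\begin{align*}
\beta_w&\ge\tau_{vw}-\alpha b_w-(F_+\beta_+)_w-(F_-\beta_-)_w\\
&\ge4\eps-2.2\eps-0.8\eps-2\theta\|\beta_-\|_\infty .
\end{align*}
So $\|\beta_-\|_\infty\le2\theta\|\beta_-\|_\infty$, which proves the claim. Since $\alpha+2\|\beta\|_1\le2$, property (a) follows. For a placed vertex $u\notin P$ we now have
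\[
\ip{x_v}{x_u}=\alpha\ip z{x_u}+\sum_{w\in P}\beta_w\ip{x_w}{x_u}\le2.2\eps+0.1\cdot8\eps=3\eps ,
\]
which gives (b).

\paragraph{Step 3: Choosing the codeword.}
Because $\beta\ge0$, we have $(I-F_-)\beta\le\tau+1.1\,b_-$. The matrix $B=(I-F_-)^{-1}=\sum_{i\ge0}(F_-)^i$ is symmetric and non-negative, with row sums at most $1.1$. Therefore $\beta\le B(\tau+1.1\,b_-)$.

Fix $y\in Z$, and put $a=(\ip{x_w}y_-)_{w\in P}$ and $\gamma=Ba$. The vector $\gamma\ge0$ does not depend on $z$, and $\|\gamma\|_1\le1.1\theta$ by \eqref{eq:neg}. We obtain
\[
\ip{x_v}y_-\le\alpha\ip zy_-+\beta^{\top}a\le1.1\ip zy_-+\sum_{w\in P}\gamma_w\bigl(8\eps+1.1\ip z{x_w}_-\bigr).
\]
Expanding each $x_w$ by means of (a) gives
\begin{equation}\label{eq:mix}
\ip{x_v}y_-\le\eps+\sum_{y'\in Z}\mu_{y'}\ip z{y'}_- ,
\end{equation}
where the weights $\mu_{y'}\ge0$ do not depend on $z$ and have sum at most $1.1+2.42\,\theta\le2$.

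Now let $z$ be uniform among the unused codewords. These make up at least half of $Z$, so \eqref{eq:thin} implies, for each $y'\in Z$,
\[
\E e^{\lambda\ip z{y'}_-}\le1+2\bigl(e^{17\lambda\eps}-1\bigr)\le e^{34\lambda\eps}.
\]
Apply Jensen's inequality to \eqref{eq:mix} with weights $\mu_{y'}/2$, putting the remaining weight on zero. This gives
\[
\E\exp\Bigl(\frac\lambda2\ip{x_v}y_-\Bigr)\le e^{\lambda\eps/2+34\lambda\eps}\le\exp\Bigl(\frac\lambda2\cdot70\eps\Bigr).
\]
So placing $v$ multiplies each term of $\Phi$ by a factor with expectation at most $1$. Some unused codeword therefore does not increase $\Phi$. Choosing it preserves (c) and completes the induction. \qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit}: The bounds match}\label{sec:main}
Every realization is a local realization, and $G_{n,\Delta}$ is $\Delta$-degenerate. So Theorem~\ref{thm:lower} gives the lower bounds for the sphericity and the contact dimension. For the upper bounds, apply Theorem~\ref{thm:upper} with $k=\Delta$ and all $\tau_{uv}=4\eps$. Then all edges have squared length $2-8\eps$, and all other pairs have squared distance at least $2-6\eps$.

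Next we consider $K(n,\Delta)$. Give the pairs of vertices of $G_{n,\Delta}$ distinct distances in $[1,2]$, with every edge shorter than every non-edge. This defines a metric. The neighbors of a vertex form an initial segment of its list of $\Delta$ nearest points. A map that preserves these lists is thus a local realization, and Theorem~\ref{thm:lower} applies.

Conversely, given a metric space, join each point to its $\Delta$ nearest neighbors. Any $m$ points span at most $\Delta m$ edges, so this graph is $2\Delta$-degenerate. Apply Theorem~\ref{thm:upper} with $k=2\Delta$, choosing $\tau_{uv}$ to be strictly decreasing in the distance between $u$ and $v$. The edges then keep their order by length, and all are shorter than every non-edge. Since the $\Delta$ nearest neighbors of a point correspond to its $\Delta$ shortest edges, they are preserved in order. This proves Theorem~\ref{thm:main}.

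Finally, $h(n,\Delta)=g(n,1/\Delta)$, and $g$ changes by a bounded factor when its arguments do. For both pairs of parameters in Theorem~\ref{thm:main} we have $L=\Theta(\log n/\log\Delta)$. So Theorem~\ref{thm:explicit} follows from Lemma~\ref{lem:codes}. \qed

\subsection{Proof of Lemma~\ref{lem:codes}: Estimates for codes}\label{sec:codes}
\paragraph{Lower bounds.}
We may assume that $N$ is an integer. Take an $\eps$-code of size $N$ in $\R^d$, and let $X$ be as in \eqref{eq:moment}. The positive semidefinite matrix $\E[z^{\otimes i}(z^{\otimes i})^{\top}]$ has trace $1$ and rank at most $\binom{d+i-1}i$. Its squared Frobenius norm is $\E X^{2i}$. This gives Welch's bound \cite{Wel74},
\begin{equation}\label{eq:welch}
\E X^{2i}\ge\binom{d+i-1}{i}^{-1}\ge\Bigl(\frac i{e(d+i)}\Bigr)^i .
\end{equation}
In particular, $1/d\le\E X^2\le\eps^2+1/N+\E(X_-)^2$. We bound the last term in two ways.

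Fix a codeword $z$, and put $A_1=\sum_{z'}\ip z{z'}_-$ and $A_2=\sum_{z'}(\ip z{z'}_-)^2$. Then
\[
A_2^2\le\Bigl\|\sum_{z'}\ip z{z'}_-\,z'\Bigr\|^2\le A_2+\eps A_1^2 ,
\]
so $A_2\le1+\sqrt\eps A_1$. Averaging over $z$ and using \eqref{eq:moment} gives $\E(X_-)^2\le1/N+\sqrt\eps(\eps+1/N)$. Hence $1/d\le3/N+2\eps^{3/2}$, which proves the first claim of the lemma.

If $N\ge1/\eps$, then the Cauchy--Schwarz inequality and \eqref{eq:moment} give
\[
\E(X_-)^2\le\sqrt{\E X_-\cdot\E(X_-)^3}\le\sqrt{2\eps(\eps^3+1/N)} .
\]
Hence $1/d\le3\eps^2+3\sqrt{\eps/N}$. Together, the two bounds show that $d\ge g(N,\eps)/6$ for all $N$. This is enough when $L<3$.

If $L\ge3$, then $g(N,\eps)=\eps^{-2}$. Let $j=2i+1$ be the largest odd integer not exceeding $L$, so that $i\ge L/5$ and $1/N\le\eps^j$. By \eqref{eq:moment} we have $\E|X|^j\le4\eps^j$. Now \eqref{eq:welch} yields
\[
\frac i{e(d+i)}\le(\E X^{2i})^{1/i}\le(\E|X|^j)^{2/j}\le3\eps^2 .
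\]
Since $\eps\le1/10$, it follows that $d\ge i/(10\eps^2)\ge L/(50\eps^2)$.

\paragraph{Upper bounds for $N\ge\eps^{-3}$.}
Two independent uniform vectors in $\{\pm d^{-1/2}\}^d$ have inner product above $\eps$ with probability at most $e^{-\eps^2d/2}$. A union bound gives $D(N,\eps)\le C\eps^{-2}\log N$.

Weil's estimate \cite{Wei48} states that $|\sum_{x\in\F_p}e^{2\pi\mathrm i f(x)/p}|\le(m-1)\sqrt p$ for a prime $p$ and a polynomial $f$ over $\F_p$ of degree $1\le m<p$. Let $m=\lceil L\rceil$, and choose a prime $p$ between $(m/\eps)^2$ and $4(m/\eps)^2$. Consider the vectors $p^{-1/2}(e^{2\pi\mathrm i f(x)/p})_{x\in\F_p}$, where $f$ has degree at most $m$ and no constant term. They form an $\eps$-code of size $p^m\ge N$ in $\R^{2p}$. So $D(N,\eps)\le CL^2\eps^{-2}$.

\paragraph{Upper bounds for $N\le\eps^{-3}$.}
An orthonormal basis gives $D(N,\eps)\le\lceil N\rceil$. By monotonicity in $N$, it remains to show that $D(N,\eps)\le32\sqrt{N/\eps}$ for $\eps^{-2}\le N\le\eps^{-3}$.

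Let $2\le q\le Q$ be powers of two, and let $\pi$ be an additive surjection from $\F_Q$ onto a group $W$ of order $q$. To each $(a,b,w)\in\F_Q\times\F_{Q^2}\times W$ associate the word
\[
x\mapsto\pi\bigl(a\,x^{Q+1}+bx+(bx)^Q\bigr)+w,\qquad x\in\F_{Q^2}.
\]
The difference of two such words is a word of the same form. We count its zeros when $(a,b,w)\ne0$. If $a=b=0$ there are none. If $a=0$ and $b\ne0$ there are $Q^2/q$. If $a\ne0$, the argument of $\pi$ equals $a(x+b^Q/a)^{Q+1}-b^{Q+1}/a$. This takes each value in $\F_Q$ at most $Q+1$ times, so there are at most $(Q+1)Q/q$ zeros. Thus two different words agree in a fraction $\varphi\le(1+1/Q)/q$ of the positions.

Replace the letters by the $q$ vertices of a regular simplex inscribed in the unit sphere of $\R^{q-1}$, concatenate, and divide by $Q$. This gives $Q^3q$ unit vectors in dimension $Q^2(q-1)$, with pairwise inner products
\[
\frac{q\varphi-1}{q-1}\le\frac1{Q(q-1)}\le\frac2{Qq}.
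\]
Choose $Q$ with $2\sqrt{N\eps}\le Q<4\sqrt{N\eps}$, and let $q\ge2$ be the smallest power of two that is at least $2/(\eps Q)$. Since $1/2<2/(\eps Q)\le\eps^{-1/2}\le Q$, we have $q\le Q$ and $q\le8/(\eps Q)$. We obtain an $\eps$-code of size $Q^3q\ge2Q^2/\eps\ge N$, in dimension at most $8Q/\eps\le32\sqrt{N/\eps}$. \qed

\end{document}
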